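# A short proof, and a correction, of Schüler's theorem on exterior algebras for orthogonal and symplectic quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Gamma$ be one of the two standard bicovariant calculi $\Gamma_\pm$ on $\mathrm O_q(N)$ or $\mathrm{Sp}_q(N)$, with bi-invariant 1-form $\theta$. Schüler's theorem says that the second antisymmetrizer exterior algebra is the universal exterior algebra modulo $\theta^2$, that $\theta^2$ is central, and that the universal calculus is inner. We derive this from two matrix identities and Gaussian elimination, for both calculi at once and for every $q$ that is not a root of unity. The proof removes a hypothesis on $\Gamma_-$. It also shows that the original statement needs exactly two exceptions: the first assertion is false for $\mathrm O_q(4)$, and the other two are false for $\Gamma_+$ on $\mathrm O_q(3)$.

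## 1. The result

Let $\mathcal A$ be $\mathcal O(\mathrm O_q(N))$ or $\mathcal O(\mathrm{Sp}_q(N))$, where $N\ge3$ and $q\in\mathbb C^\times$ is not a root of unity. Let $\Gamma$ be $\Gamma_+$ or $\Gamma_-$. Write $\Gamma_u^\wedge=\Gamma^\otimes/J_u$ for the universal exterior algebra and $\Gamma_s^\wedge=\Gamma^\otimes/J_s$ for the second antisymmetrizer exterior algebra. The definitions are recalled in §2.

**Theorem.**

**(i)** *Except for $\mathrm O_q(4)$, we have $J_s=J_u+(\theta\otimes\theta)$. Hence $\Gamma_u^\wedge/(\theta^2)=\Gamma_s^\wedge$, as bicovariant bimodules and as differential graded Hopf algebras.*

**(ii)** *Except for $\Gamma_+$ on $\mathrm O_q(3)$, the form $\theta^2$ is central in $\Gamma_u^\wedge$, and*
$$d\rho=\theta\wedge\rho-(-1)^n\rho\wedge\theta\qquad(\rho\in\Gamma_u^{\wedge n}).$$

**(iii)** *Both exceptions are necessary. For $\mathrm O_q(4)$, the spaces of left-invariant 2-forms of $\Gamma_u^\wedge/(\theta^2)$ and $\Gamma_s^\wedge$ have dimensions $156$ and $138$, so there is no graded isomorphism. For $\Gamma_+$ on $\mathrm O_q(3)$, both assertions of (ii) fail.*

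*In every case $\theta^2\neq0$ in $\Gamma_u^\wedge$.*

### Previous work

Put $r=q^{N-1}$ in the orthogonal case and $r=-q^{N+1}$ in the symplectic case, and let $x=1+(r-r^{-1})/(q-q^{-1})$. Schüler [11, Theorem 3.1] states (i) and (ii) for all $N\ge3$, assuming $2x+(q-q^{-1})(r-r^{-1})\ne0$ in the case of $\Gamma_-$. He had treated type A in [10].

The proof in [11] is the only one I know. It uses a duality with the quantum Lie algebra, and tangle computations which show that three bi-invariant tensors generate the kernel of the antisymmetrizer. It then treats $\Gamma_+$ and $\Gamma_-$ separately. For $\Gamma_-$ it needs explicit elements of the defining right ideal, taken from the classification of calculi, and polynomial elimination by computer algebra.

### What is new

The proof below uses none of these steps and no result of [11]. Its idea is that the pairs
$$\bigl(\theta\triangleleft a,\ (\theta\otimes\theta)\triangleleft a\bigr),\qquad a\in\mathcal A,$$
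form an *algebra* of operators on $\mathbb C^N\oplus(\mathbb C^N)^{\otimes2}$. Gaussian elimination identifies this algebra, and the theorem is read off from its blocks.

The extra hypothesis on $\Gamma_-$ is not needed. We obtain each assertion of [11, Theorem 3.1] in every case in which it is true. The counterexamples in (iii) appear to be new. They correspond to two vanishing factors in the original argument, which are located in §6.

The ingredients have precedents.

- Lemma 2 is the product rule for Majid's braided matrices [8]; see also [5, §2.3].
- Lemma 3 is a form of the known expression for the braiding [2, 11].
- The factorization $L^+S(L^-)$ used in Lemma 4 goes back to Reshetikhin and Semenov-Tian-Shansky [9].
- Lemma 4 is a finite-dimensional relative of the factorizability results in [1, 5]. Those rest on the work of Joseph and Letzter, which we do not need.

All the lemmas are proved here in full.

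## 2. Definitions and standard facts

We use Sweedler notation $\Delta a=a_{(1)}\otimes a_{(2)}$. Subscripts without parentheses on matrices denote tensor legs. Functionals are applied to matrices entrywise, and $\mathcal A^*$ carries the convolution product.

### The quantum group

Let $V=\mathbb C^N$, let $E_{ij}$ be the matrix units, and put $i'=N+1-i$. The $R$-matrix [3, (1.9)] has the form
$$R=\sum_{i,j}q^{\delta_{ij}-\delta_{ij'}}E_{ii}\otimes E_{jj}+\sum_{i>j,\ k<l}c_{ijkl}\,E_{ij}\otimes E_{kl}.\tag{1}$$
We will not need the coefficients $c_{ijkl}$. Put $\hat R=PR$, where $P$ is the flip.

Let $u=(u^i_j)$ be the matrix of generators of $\mathcal A$, and let $C_n$ be the span of the products of $n$ generators. Then $\mathcal A=\sum_{n\ge0}C_n$ and $\Delta C_n\subset C_n\otimes C_n$. The antipode $S$ is bijective, and $S(C_1)=C_1$.

We use two textbook facts.

**Fact A** ([7, §10.1]). There is a convolution-invertible bilinear form $\mathbf r$ on $\mathcal A$ with $\mathbf r(u_1,u_2)=R$ and $\mathbf r(1,\cdot)=\mathbf r(\cdot,1)=\varepsilon$, such that
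$$\mathbf r(ab,c)=\mathbf r(a,c_{(1)})\,\mathbf r(b,c_{(2)}),\qquad \mathbf r(a,bc)=\mathbf r(a_{(1)},c)\,\mathbf r(a_{(2)},b),\tag{2}$$
$$\mathbf r(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}=b_{(1)}a_{(1)}\,\mathbf r(a_{(2)},b_{(2)}).\tag{3}$$

Define
$$L=\mathbf r(\cdot,u),\qquad M=\mathbf r(u,\cdot),\qquad Q(c,a)=\mathbf r(c_{(1)},a_{(1)})\,\mathbf r(a_{(2)},c_{(2)}).$$
The matrices $L$ and $M$ are the $L^+$ and $S(L^-)$ of [3]. By (2), $L\colon\mathcal A\to\operatorname{End}V$ is a homomorphism and $M$ is an antihomomorphism. So (1) shows that $L$ is upper triangular and $M$ is lower triangular. It also shows that $L^i_i=M^i_i$ is the character
$$u^m_n\longmapsto\delta_{mn}\,q^{\delta_{im}-\delta_{im'}}.\tag{4}$$

The algebra $\mathcal A^*$ acts on $W=V\oplus(V\otimes V)$ by
$$\pi(f)=\bigl(f(u),\,f(u_1u_2)\bigr).$$
Let $U\subset\operatorname{End}W$ be the algebra generated by all $\pi(L^i_j)$ and $\pi(M^i_j)$.

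**Fact B** (the tensor square of the vector representation; [3], [7, §§7.1–7.2, 8.4–8.5, 9.3–9.4]). The algebra $U$ is the image of the Drinfeld–Jimbo algebra of $\mathfrak{so}_N$ or $\mathfrak{sp}_N$, and $W$ decomposes under it as in the classical case. The matrix $\hat R$ is diagonalizable with distinct eigenvalues $q,-q^{-1},r^{-1}$. Its eigenspaces are subcomodules,
$$V\otimes V=V_+\oplus V_-\oplus V_0,$$
and $V_0$ is the trivial one-dimensional comodule. The dimensions of $V_+$ and $V_-$ are $\binom{N+1}2-1$ and $\binom N2$ in the orthogonal case, and $\binom{N+1}2$ and $\binom N2-1$ in the symplectic case. The $U$-modules $V,V_+,V_-,V_0$ are simple and pairwise non-isomorphic, with the two classical exceptions:

- For $\mathfrak{so}_3=\mathfrak{sl}_2$, all four are simple, but $V_-\cong V$.
- For $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, the module $V_-=V'\oplus V''$ is the sum of two non-isomorphic simple modules of dimension $3$.

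### The calculi

We follow [6] and [7, Chapter 14]. The calculus $\Gamma_\pm$ is the free left $\mathcal A$-module on its space of left-invariant forms $\Gamma_L=\operatorname{End}V$. The basis element $\theta_{ij}$ of [11] is $E_{ij}$. The right module structure is $Xa=a_{(1)}(X\triangleleft a_{(2)})$, where
$$X\triangleleft a=(\pm1)^n\,M(a_{(1)})\,X\,L(a_{(2)})\qquad(a\in C_n).\tag{5}$$
The right coaction is $X_{(0)}\otimes X_{(1)}=uXu^{-1}\in\operatorname{End}V\otimes\mathcal A$. The bi-invariant form $\theta$ is the identity matrix, and $da=\theta a-a\theta$.

Put
$$\omega(a)=S(a_{(1)})\,da_{(2)}=\theta\triangleleft a-\varepsilon(a)\theta .$$
The right ideal associated with the calculus is
$$\mathcal R=\{p\in\mathcal A:\ \varepsilon(p)=0,\ \theta\triangleleft p=0\}.$$

Let $\Gamma^\otimes$ be the tensor algebra of $\Gamma$ over $\mathcal A$. Its degree-two part is $\mathcal A\otimes\Gamma_L\otimes\Gamma_L$. The action $\xi\triangleleft a=S(a_{(1)})\xi a_{(2)}$ on $\Gamma_L\otimes\Gamma_L$ is the diagonal one. Woronowicz's braiding [12] is the bimodule map
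$$\sigma(X\otimes Y)=Y_{(0)}\otimes(X\triangleleft Y_{(1)}).$$

The ideal $J_s$ is generated by $\ker(1-\sigma)$. The ideal $J_u$ is generated by the tensors $\omega(p_{(1)})\otimes\omega(p_{(2)})$ with $p\in\mathcal R$. The algebra $\Gamma_u^\wedge$ is generated by $\mathcal A$ and $d\mathcal A$, and $d$ extends to it as a graded derivation with $d^2=0$.

## 3. Reduction to linear algebra

Write $\Theta=\theta\otimes\theta$, and let $K$ be the kernel of $1-\sigma$ on $\Gamma_L\otimes\Gamma_L$.

**Lemma 1.** *The ideals $J_u$, $J_u+(\Theta)$ and $J_s$ are generated by their left-invariant parts of degree two, which are respectively*
$$\Theta\triangleleft\mathcal R,\qquad\Theta\triangleleft\mathcal A,\qquad K.$$
*Thus the conclusion of (i) is equivalent to $\Theta\triangleleft\mathcal A=K$. Each of the two conclusions of (ii) is equivalent to $\Theta\triangleleft\mathcal R=\Theta\triangleleft\ker\varepsilon$.*

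*Proof.* For $p\in\mathcal R$,
$$\omega(p_{(1)})\otimes\omega(p_{(2)})=\Theta\triangleleft p-\theta\otimes(\theta\triangleleft p)-(\theta\triangleleft p)\otimes\theta+\varepsilon(p)\Theta=\Theta\triangleleft p.$$
The ideal generated by a subspace $E\subset\Gamma_L\otimes\Gamma_L$ has degree-two part $\mathcal AE\mathcal A=\mathcal A\otimes(E\triangleleft\mathcal A)$. Since $\mathcal R$ is a right ideal and $\sigma$ is a bimodule map, the first claim follows.

Consequently, $\Theta\triangleleft\mathcal R=\Theta\triangleleft\ker\varepsilon$ says that $\theta^2\triangleleft a=\varepsilon(a)\theta^2$ in $\Gamma_u^\wedge$ for all $a$. This means that $\theta^2$ commutes with $\mathcal A$. That is equivalent to centrality, because $\mathcal A$ and $\theta$ generate $\Gamma_u^\wedge$.

Finally, let $\delta$ be the graded commutator with $\theta$. It is a graded derivation with $\delta a=da$ and $\delta(da)=\theta^2a-a\theta^2$. Since $d(da)=0$, we have $\delta=d$ exactly when $\theta^2$ commutes with $\mathcal A$. ∎

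The next lemma holds for any Hopf algebra with a form $\mathbf r$ satisfying the axioms in Fact A.

**Lemma 2.** *Let $v,w$ be matrix corepresentations and let $T=\mathbf r(w_2,v_1)$. The linear map*
$$\Psi(X\otimes Y)=X_1\,T\,Y_2\,T^{-1}$$
*is bijective, and*
$$\Psi\bigl(Q(v,a_{(1)})\otimes Q(w,a_{(2)})\bigr)=Q(v_1w_2,a).\tag{6}$$

*Proof.* Summing over repeated indices, we have
$$(X_1TY_2)^{ik}_{jl}=X^i_m\,\mathbf r(w^k_n,v^m_j)\,Y^n_l.$$
By (2),
$$\mathbf r(w^t_k,Sv^j_s)\,\mathbf r(w^k_n,v^m_j)=\mathbf r(w^t_n,\,v^m_jSv^j_s)=\delta_{tn}\delta_{ms}.$$
So contraction with $\mathbf r(w^t_k,Sv^j_s)$ recovers $X^i_sY^t_l$. Hence $\Psi$ has a linear left inverse and is bijective.

For the rest of this proof put $L_1=\mathbf r(\cdot,v_1)$, $L_2=\mathbf r(\cdot,w_2)$, $M_1=\mathbf r(v_1,\cdot)$ and $M_2=\mathbf r(w_2,\cdot)$. Two instances of (3) are
$$T\,w_2v_1=v_1w_2\,T,\qquad M_2(a_{(1)})\,w_2\,a_{(2)}=a_{(1)}\,w_2\,M_2(a_{(2)}).$$
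Apply $\mathbf r(a,\cdot)$ to the first and $\mathbf r(\cdot,v_1)$ to the second. This gives the usual relations
$$TL_1L_2=L_2L_1T,\qquad M_2TL_1=L_1TM_2.$$
Therefore
$$(M_1L_1)\,T\,(M_2L_2)=M_1M_2\,T\,L_1L_2=(M_1M_2)(L_2L_1)\,T.$$
This is (6), since $M_1M_2=\mathbf r(v_1w_2,\cdot)$ and $L_2L_1=\mathbf r(\cdot,v_1w_2)$ by (2). ∎

From now on $\Psi\colon\Gamma_L\otimes\Gamma_L\to\operatorname{End}(V\otimes V)$ is the map for $v=w=u$. Thus $T=PRP$ and $\Psi(\Theta)=1$.

**Lemma 3.** *We have $\Psi(\sigma\xi)=\hat R\,\Psi(\xi)\,\hat R^{-1}$. Hence $\Psi(K)$ is the commutant of $\hat R$:*
$$\Psi(K)=\operatorname{End}V_+\oplus\operatorname{End}V_-\oplus\operatorname{End}V_0.\tag{7}$$

*Proof.* The coaction satisfies $(Y_{(0)}\otimes Y_{(1)})\,u=uY$. Apply the antihomomorphism $M$, and then the homomorphism $L$, to the $\mathcal A$-leg of this identity. The two results are
$$(Y_{(0)})_1\,T\,M(Y_{(1)})_2=TY_1,\qquad (Y_{(0)})_1\,L(Y_{(1)})_2\,R=RY_1.$$
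Since $Y_{(1)}\in C_2$, the sign in (5) does not enter $\sigma$. Using the two identities in turn, we get
$$\begin{aligned}
\Psi\sigma(X\otimes Y)&=(Y_{(0)})_1\,T\,M(Y_{(1)})_2\,X_2\,L(Y_{(2)})_2\,T^{-1}\\
&=T\,X_2\,(Y_{(0)})_1\,L(Y_{(1)})_2\,T^{-1}\\
&=T\,(X_2RY_1R^{-1})\,T^{-1}.
\end{aligned}$$
The expression in parentheses is $P\,\Psi(X\otimes Y)\,P$, and $TP=\hat R$. ∎

## 4. Gaussian elimination

Define a linear map $\beta\colon\mathcal A\to\operatorname{End}W$ by
$$\beta(a)=\bigl(\theta\triangleleft a,\ \Psi(\Theta\triangleleft a)\bigr),$$
and let $B=\beta(\mathcal A)$. Let $z$ act as $\pm1$ on $V$, with the sign of $\Gamma_\pm$, and as $1$ on $V\otimes V$. It commutes with the image of $\pi$. By (5) and (6),
$$\beta(a)=z^n\,\pi\bigl(Q(\cdot,a)\bigr)\qquad(a\in C_n).\tag{8}$$

**Lemma 4.** *$B$ is the algebra generated by $U$ and $z$.*

*Proof.* **Step 1: $B$ is an algebra.** By Lemma 2, the products $Q(v^i_j,\cdot)\,Q(w^k_l,\cdot)$ span the same subspace of $\mathcal A^*$ as the functionals $Q(v^i_jw^k_l,\cdot)$. Taking tensor powers of $u$ gives
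$$Q(C_m,\cdot)\,Q(C_n,\cdot)=Q(C_{m+n},\cdot).$$
The axioms (2) and (3) remain true if we reverse the product of $\mathcal A$ and exchange the arguments of $\mathbf r$. This preserves the coproduct and the spaces $C_n$, and it exchanges the arguments of $Q$. Hence also
$$Q(\cdot,C_m)\,Q(\cdot,C_n)=Q(\cdot,C_{m+n}).$$
By (8), $B$ is therefore the unital algebra generated by the elements $\beta(u^i_j)$.

**Step 2: elimination.** Put $\lambda_{ij}=\pi(L^i_j)$, $\mu_{ij}=\pi(M^i_j)$ and $k_i=\lambda_{ii}=\mu_{ii}$. Since $Q(\cdot,u)=LM$, triangularity gives
$$\beta(u^i_j)=z\sum_{t\ge\max(i,j)}\lambda_{it}\,\mu_{tj}.\tag{9}$$
So it remains to show that $B$ contains $z$ and all $\lambda_{ij}$ and $\mu_{ij}$.

By (4), each $k_i$ is a diagonal matrix with entries in $q^{\mathbb Z}$. Since $q$ is not a root of unity, a number $\pm q^{2n}$ determines both its sign and $n$. By Lagrange interpolation, $z$ is a polynomial in $zk_N^2$, and $k_j^{-1}$ is a polynomial in $k_j^2$.

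Now $zk_N^2=\beta(u^N_N)\in B$, so $z\in B$. Hence $B$ contains the sums in (9) without the factor $z$.

We use descending induction on $j$, starting at $j=N$. Suppose that $\lambda_{it},\mu_{ti}\in B$ for all $i$ and all $t>j$. For $i\le j$, subtract the terms with $t>j$ from the sums in positions $(i,j)$ and $(j,i)$. This leaves
$$\lambda_{ij}k_j\in B,\qquad k_j\mu_{ji}\in B.$$
The case $i=j$ gives $k_j^2\in B$, so $k_j^{-1}\in B$. Hence $\lambda_{ij},\mu_{ji}\in B$ for $i\le j$. For $i>j$ these elements are zero. ∎

## 5. Proof of the theorem

The operator $\beta(a)$ acts on $V$ as $\theta\triangleleft a$. By (8), it acts on the trivial comodule $V_0$ as $Q(1,a)=\varepsilon(a)$. Therefore
$$\begin{aligned}
\Psi(\Theta\triangleleft\mathcal A)&=\{b|_{V\otimes V}:\ b\in B\},\\
\Psi(\Theta\triangleleft\ker\varepsilon)&=\{b|_{V\otimes V}:\ b\in B,\ b|_{V_0}=0\},\\
\Psi(\Theta\triangleleft\mathcal R)&=\{b|_{V\otimes V}:\ b\in B,\ b|_{V_0}=0,\ b|_V=0\}.
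\end{aligned}\tag{10}$$
The last space does not contain $\Psi(\Theta)=1$, so $\theta^2\ne0$ in $\Gamma_u^\wedge$.

By Lemma 4 and Fact B, $W$ is a faithful semisimple $B$-module. By Wedderburn's theorem, $B$ is a product of full matrix algebras, one for each isomorphism class of simple summands of $W$.

**The main case: neither exception applies.** The $B$-modules $V,V_+,V_-,V_0$ are simple and pairwise non-isomorphic. This includes $\Gamma_-$ on $\mathrm O_q(3)$, where $z$ distinguishes $V$ from $V_-$. Thus
$$B=\operatorname{End}V\oplus\operatorname{End}V_+\oplus\operatorname{End}V_-\oplus\operatorname{End}V_0.$$
By (7) and (10),
$$\Theta\triangleleft\mathcal A=K,\qquad \Psi(\Theta\triangleleft\mathcal R)=\operatorname{End}V_+\oplus\operatorname{End}V_-=\Psi(\Theta\triangleleft\ker\varepsilon).$$
Lemma 1 gives (i) and (ii).

**Either calculus on $\mathrm O_q(4)$.** The description of $B$ is the same, with $\operatorname{End}V_-$ replaced by $\operatorname{End}V'\oplus\operatorname{End}V''$. The last two spaces in (10) still agree, so (ii) holds. However,
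$$\dim(\Theta\triangleleft\mathcal A)=9^2+3^2+3^2+1=100,\qquad \dim K=9^2+6^2+1=118.$$
Since $\dim(\Gamma_L\otimes\Gamma_L)=256$, Lemma 1 gives the dimensions $156$ and $138$ stated in (iii).

**The calculus $\Gamma_+$ on $\mathrm O_q(3)$.** Here $z=1$, so $B=U$, and there is a $B$-module isomorphism $\phi\colon V\to V_-$. With respect to $W=V\oplus V_+\oplus V_-\oplus V_0$,
$$B=\{(X,\ Y,\ \phi X\phi^{-1},\ c):\ X\in\operatorname{End}V,\ Y\in\operatorname{End}V_+,\ c\in\mathbb C\}.$$
By (7) and (10) we still have $\Theta\triangleleft\mathcal A=K$, so (i) holds. However,
$$\Psi(\Theta\triangleleft\mathcal R)=\operatorname{End}V_+\ \ne\ \operatorname{End}V_+\oplus\operatorname{End}V_-=\Psi(\Theta\triangleleft\ker\varepsilon).$$
By Lemma 1, both assertions of (ii) fail. ∎

## 6. Remarks

**The hypothesis on $\Gamma_-$.** In all three cases, the blocks of an element of $B$ on $V$ and on $V_0$ can be prescribed independently. So $\omega(\ker\varepsilon)=\Gamma_L$, and $\Gamma=\mathcal A\,d\mathcal A$. Lemmas 2–4 did not use this property. Thus $\Gamma_-$ is a first order calculus also at the values of $q$ excluded in [11].

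**Where the exceptions arise in the original argument.** The numbering refers to the arXiv version of [11].

- The proof of Lemma 4.6 there inverts an operator $T_-$. The displayed inverse has the denominator $q^{-2}-qr^{-1}$. This vanishes when $r=q^3$, that is, for $\mathrm O_q(4)$.
- Section 5, Part 1, which treats $\Gamma_+$, needs a determinant to be nonzero. The displayed determinant has the factor $q^{-2}r-q^2r^{-1}$. This vanishes when $r=q^2$, that is, for $\mathrm O_q(3)$.

**A numerical check.** For $\mathrm O_q(3)$, formula (7) gives $81-(25+9+1)=46$ linearly independent left-invariant 2-forms in $\Gamma_s^\wedge$. This agrees with the value computed in [4].
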